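\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\m{{\mathfrak{m}}}
\def\n{{\mathfrak{n}}}
\def\bb{{\mathfrak{b}}}
\def\q{^{[q]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An Elementary Lower Bound on the Hilbert-Kunz Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the lower bound of Celikbas, Dao, Huneke and Zhang on the Hilbert-Kunz multiplicity of a non-regular unmixed local ring. The proof is a count of lengths, and it gives more: in every dimension $d\geq 2$, the Hilbert-Kunz multiplicity of such a ring is at least $1+1/d!$.
\end{abstract}

\maketitle

\section*{Introduction}

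Throughout, $(R,\m,k)$ is a Noetherian local ring of dimension $d$ and prime characteristic $p$, and $q$ runs through the powers of $p$. We write $\ell$ for length, $e$ for the Hilbert-Samuel multiplicity of $R$, and $I\q$ for the ideal $(r^q : r\in I)$. By a theorem of Monsky \cite{M}, the limit
$$e_{HK}(R)=\lim_{q\to\infty}\frac{\ell(R/\m\q)}{q^d}$$
exists. It is the Hilbert-Kunz multiplicity of $R$. We call $R$ \emph{unmixed} if $\dim\widehat R/P=d$ for all associated primes $P$ of $\widehat R$. For F-finite rings, which are excellent, this can be tested on $R$ itself.

Watanabe and Yoshida \cite{WY1} showed that an unmixed ring with $e_{HK}(R)=1$ is regular. Blickle and Enescu \cite{BE} showed that an unmixed ring with $e_{HK}(R)<1+1/d!$ is Cohen-Macaulay and F-rational, and they asked for a gap above $1$ depending only on $d$. Aberbach and Enescu \cite{AE1} found the first such gap. Their bound was improved as follows.

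\begin{theorem}[Celikbas-Dao-Huneke-Zhang, 2012 {\cite[Theorem 3.7]{CDHZ}}]\label{cdhz}
Assume that $R$ is unmixed, F-finite and not regular, that $k$ is infinite and perfect, and that $d\geq 2$. Fix a minimal reduction $(\boldsymbol x)$ of $\m$. Denote by $\mu$ the largest minimal number of generators of an ideal of $R/(\boldsymbol x)$, and by $t$ the largest integer with $\overline{\m^t}\not\subseteq(\boldsymbol x)$. Then
$$e_{HK}(R)\geq 1+\min\Big\{\frac1{d!},\ \frac{\mu}{e-\mu}\cdot\frac{1}{\lceil d/t\rceil^d}\Big\}.$$
\end{theorem}

The proof in \cite{CDHZ} first reduces to a Gorenstein F-regular ring. It then adjoins roots of $\boldsymbol x$ until F-regularity fails, which is detected by the tight closure Brian\c con-Skoda theorem. The resulting ring is estimated by duality and the F-signature, and the estimate is brought back to $R$ along chains of integrally closed ideals. Huneke's survey \cite[Section 8]{H} treats the weaker bound $1+1/(d!\,d^d)$, which is still the general bound quoted in \cite{Me}.

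We use none of these steps, and we find that the second term of the minimum can be deleted.

\begin{theorem}\label{main}
Let $R$ be an unmixed local ring of prime characteristic and dimension $d\geq 2$ which is not regular. Then
$$e_{HK}(R)\geq 1+\frac1{d!}.$$
If $d\geq 3$, then in fact $e_{HK}(R)\geq 1+\frac13\left(\frac3d\right)^d\geq 1+\frac2{d!}$.
\end{theorem}

Theorem \ref{cdhz} follows at once, since its minimum is at most $1/d!$.

The proof studies one quotient, $R/(\m\q,x_1^a,\dots,x_d^a)$ with $a\leq q$. If $R$ is regular, its length is $a^d$. In Section 1 we bound its length from below by counting monomials. In Section 2 we show that any excess of this length over $a^d$ forces at least the same excess of $\ell(R/\m\q)$ over $q^d$. In Section 3 we choose the ratio $a/q$. Apart from basic facts on complete local rings and multiplicities, the only result we need is Kunz's inequality, recalled in Section 2.

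The ingredients have clear antecedents. Section 1 adapts the volume estimate of Watanabe and Yoshida \cite[Section 2]{WY2}, refined in \cite{AE2}, which is the case $a=q$. Section 2 extends the descent inequality \cite[Corollary 3.5]{CDHZ}, which corresponds to the ratios $a/q=1/n$ and builds on the radical extensions of \cite{AE1}. The closest earlier work is that of Cox-Steib and Aberbach \cite{CA}. They combine these two methods, using an arbitrary fractional power of one parameter and square roots of others, to treat dimension seven. Here we cut down all $d$ parameters by an arbitrary ratio, without leaving $R$, and this is what works in every dimension.

\section{A Volume Estimate}

We begin by fixing the notation for this section and the next.

\begin{discussion}\label{setup}
Assume that $R$ is a complete domain, that $d\geq 2$, and that $k$ is algebraically closed. Identify $k$ with a coefficient field, so that lengths are dimensions over $k$. Fix a minimal reduction $(x_1,\dots,x_d)$ of $\m$ and an integer $h\geq1$ with $\m^{h+1}=(x_1,\dots,x_d)\m^h$. Put
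$$A=k[[x_1,\dots,x_d]],\qquad \n=(x_1,\dots,x_d)A,\qquad J_a=(x_1^a,\dots,x_d^a)A.$$
Then $R$ is a finite torsion-free $A$-module of rank $e$. Choose a free $A$-submodule $F\subseteq R$ of rank $e$ and a nonzero $c\in A$ with $cR\subseteq F$.

A finite $A$-module $N$ killed by $c$ has dimension less than $d$, so $\ell(N/J_qN)=O(q^{d-1})$. This applies to the cokernels of $F\hookrightarrow R$ and of $c\colon R\to F$. Tensoring these two maps with $A/\bb$ gives
\begin{equation}\label{rank}
\ell(R/\bb R)=e\,\ell(A/\bb)+O(q^{d-1}),
\end{equation}
uniformly over all ideals $\bb$ of $A$ containing $J_q$.
\end{discussion}

If $R$ is Cohen-Macaulay, then $\ell(R/\n R)=e$. The next lemma replaces this fact in general. It is a variant of an inequality of Goto and Nakamura \cite{GN}, and we prove it directly.

\begin{lemma}\label{colength}
The set $Z=\{r\in R: cr^q\in J_qR\text{ for all }q\}$ is a proper ideal of $R$, and $\ell(R/Z)\leq e$.
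\end{lemma}

\begin{proof}
Additivity of the Frobenius map shows that $Z$ is an ideal. It is proper because $\bigcap_q J_qR=0$. We show that any $e+1$ elements $r_0,\dots,r_e$ of $R$ are linearly dependent over $k$ modulo $Z$.

There is a relation $\sum f_jr_j=0$ with $f_j\in A$ not all zero. Among the monomials occurring in the $f_j$, let $x^\alpha$ be one of least degree. Let $\gamma_j\in k$ be its coefficient in $f_j$, and set $r=\sum\gamma_jr_j$. No other monomial which occurs can divide $x^\alpha$, so
$$x^\alpha r\in(x_1^{\alpha_1+1},\dots,x_d^{\alpha_d+1})R.$$
Taking $q$th powers and multiplying by $c$ gives
$$x^{q\alpha}\cdot cr^q\in(x_1^{q\alpha_1+q},\dots,x_d^{q\alpha_d+q})F.$$
Since $cr^q$ lies in the free $A$-module $F$, it follows that $cr^q\in J_qF$. Thus $r\in Z$.
\end{proof}

For real numbers $u>0$ and $s$, set
$$v(u,s)=\operatorname{vol}\{y\in[0,u]^d: y_1+\dots+y_d\leq s\}.$$

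\begin{proposition}\label{volume}
Fix $0<u\leq1$ and $s\geq1$, and let $a=\lceil uq\rceil$. Then
$$\ell\big(R/(\m\q+J_aR)\big)\geq e\big(v(u,s)-(e-1)v(u,s-1)\big)q^d-O(q^{d-1}).$$
\end{proposition}

\begin{proof}
Put $\bb_j=J_a+\n^j$. The length of $A/\bb_j$ is the number of points of $\{0,\dots,a-1\}^d$ with coordinate sum less than $j$. So if $j=\sigma q+O(1)$ for a fixed $\sigma\geq0$, then \eqref{rank} gives
\begin{equation}\label{count}
\ell(R/\bb_jR)=e\,v(u,\sigma)q^d+O(q^{d-1}).
\end{equation}

Take $j=\lceil sq\rceil$ and $B=R/\bb_jR$. By Lemma \ref{colength} we can write $\m=Z+(z_1,\dots,z_{e-1})$, so that
$$\m\q B=Z\q B+z_1^qB+\dots+z_{e-1}^qB.$$
The module $Z\q B$ has a bounded number of generators and is killed by $c$ and by $J_q$. Its length is therefore $O(q^{d-1})$. Each cyclic module $z_i^qB$ is killed by $\bb_{j-q+h}$, because
$$z_i^q\,\n^{j-q+h}\subseteq\m^{j+h}\subseteq\n^jR.$$
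Hence
$$\ell(B/\m\q B)\geq\ell(R/\bb_jR)-(e-1)\,\ell(R/\bb_{j-q+h}R)-O(q^{d-1}).$$
Now $B/\m\q B$ is a quotient of $R/(\m\q+J_aR)$, and \eqref{count} with $\sigma=s$ and $\sigma=s-1$ finishes the proof.
\end{proof}

\section{A Chain of Ideals}

Kunz's inequality \cite{K} states that $\ell(S/\mathfrak p\q)\geq q^{\dim S}$ for every Noetherian local ring $(S,\mathfrak p)$ of characteristic $p$. We need it in the following form.

\begin{lemma}\label{kunz}
For $S$ as above, $y_1,\dots,y_r\in\mathfrak p$ and $1\leq a\leq q$,
$$\ell\big(S/(\mathfrak p\q,y_1^a,\dots,y_r^a)\big)\geq(a/q)^r\,q^{\dim S}.$$
\end{lemma}

\begin{proof}
Suppose that $N$ has finite length and $y^qN=0$. The lengths of $y^jN/y^{j+1}N$, for $0\leq j<q$, are non-increasing and add up to $\ell(N)$. Hence $\ell(N/y^aN)\geq(a/q)\ell(N)$. Apply this to $y_1,\dots,y_r$ in turn, starting from $N=S/\mathfrak p\q$.
\end{proof}

The next proposition is the key step. We add the elements $x_i^a$ to $\m\q$ one at a time, and measure the effect of $x_i^a$ on a curve along which the other parameters vanish.

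\begin{proposition}\label{chain}
In the setting of Discussion \ref{setup}, for $1\leq a\leq q$,
$$\ell(R/\m\q)-q^d\ \geq\ \ell\big(R/(\m\q+J_aR)\big)-a^d.$$
\end{proposition}

\begin{proof}
We may assume that $a<q$. Set $I_i=\m\q+(x_1^a,\dots,x_i^a)R$ for $0\leq i\leq d$. It suffices to show that
\begin{equation}\label{step}
\ell(I_i/I_{i-1})\geq(q-a)\,a^{i-1}q^{d-i}\qquad(1\leq i\leq d),
\end{equation}
because the right-hand sides add up to $q^d-a^d$.

Fix $i$, and write $x=x_i$ and $g=\ell(I_i/I_{i-1})$. Let $P$ be a minimal prime of $(x_j:j\neq i)$. Then $D=R/P$ has dimension one, $x$ is a parameter of $D$, and $\dim R_P=d-1$ since $R$ is a catenary domain. The ring
$$T=R/(P\q,x_1^a,\dots,x_{i-1}^a)$$
is one-dimensional with unique minimal prime $P$. By Lemma \ref{kunz},
\begin{equation}\label{generic}
\ell(T_P)\geq a^{i-1}q^{d-i}.
\end{equation}
Moreover $T/\m\q T=R/I_{i-1}$. So there are $w_1,\dots,w_g\in x^aT$ which span $x^aT$ over $k$ modulo $\m\q T$.

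Since $P\q T=0$, the rule $r\mapsto r^q$ defines a ring map $D\to T$. Put $W=\m^hD$, and let $L$ be the ideal of $T$ generated by all $r^q$ with $r\in W$. The choice of $h$ gives $\m W=xW$, and hence $\m\q L=x^qL$. Consider the map
$$\theta\colon(W/xW)^{\oplus g}\longrightarrow x^aL/x^qL,\qquad(r_1,\dots,r_g)\longmapsto\sum_j r_j^qw_j.$$
It is well defined, additive, and semilinear over the Frobenius automorphism $\gamma\mapsto\gamma^q$ of $k$.

We claim that $\theta$ is onto. The group $x^aL$ is generated by the products $r^qw$ with $r\in W$ and $w\in x^aT$. As $k$ is perfect, $w\equiv\sum\gamma_j^qw_j$ modulo $\m\q T$ for some $\gamma_j\in k$. Then $r^qw\equiv\sum(\gamma_jr)^qw_j$ modulo $\m\q L=x^qL$, which proves the claim. Therefore
\begin{equation}\label{onto}
g\,\ell(W/xW)\geq\ell(x^aL/x^qL).
\end{equation}

To evaluate both sides, recall the associativity formula in dimension one. For a finite $T$-module $N$ and $j\geq1$, it gives
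$$\ell(N/x^jN)\geq e(x^j;N)=j\,\ell(N_P)\,\ell(D/xD),$$
with equality if $x$ is a nonzerodivisor on $N$. Taking $N=W$ and $j=1$, we get $\ell(W/xW)=\ell(D/xD)$. Taking $N=x^aL$, for which $N_P=T_P$, and $j=q-a$, we get
$$\ell(x^aL/x^qL)\geq(q-a)\,\ell(T_P)\,\ell(D/xD).$$
Thus \eqref{onto} yields $g\geq(q-a)\ell(T_P)$, and \eqref{step} follows from \eqref{generic}.
\end{proof}

\section{Main Result}

We combine Propositions \ref{volume} and \ref{chain}, divide by $q^d$, and let $q\to\infty$. In the setting of Discussion \ref{setup}, this shows that for all $0<u\leq1$ and $s\geq1$,
\begin{equation}\label{master}
e_{HK}(R)-1\ \geq\ e\,v(u,s)-e(e-1)\,v(u,s-1)-u^d.
\end{equation}
It remains to choose $u$ and $s$. Two facts about $v$ will be enough. Comparison with a simplex gives $v(u,s)\leq s^d/d!$ for $s\geq0$, with equality if $s\leq u$. Reflection in the center of the cube gives $v(u,s)+v(u,du-s)=u^d$.

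\begin{proof}[Proof of Theorem \ref{main}]
We first make the usual reductions. We may assume that $R$ is complete. Being unmixed, $R$ is then finite and torsion-free over a subring $C=k[[t_1,\dots,t_d]]$. The ring $R'=R\otimes_C\bar k[[t_1,\dots,t_d]]$ is finite and torsion-free over $\bar k[[t_1,\dots,t_d]]$, and is flat over $R$ with $R'/\m R'=\bar k$. So $R'$ is a complete unmixed local ring with the same dimension, embedding dimension and Hilbert-Kunz multiplicity as $R$. Thus we may assume that $k=\bar k$.

If $R$ is not a domain, the associativity formula
$$e_{HK}(R)=\sum_{P\in\operatorname{Ass}R}\ell(R_P)\,e_{HK}(R/P)$$
and Kunz's inequality give $e_{HK}(R)\geq2$, and we are done. So we are in the setting of Discussion \ref{setup}. Also $e\geq2$, since otherwise $R$ would be finite and birational over the normal ring $A$, hence equal to $A$. Write $\delta=e_{HK}(R)-1$.

Suppose first that $d=2$. Take $u=1$ and $s=1+1/e$ in \eqref{master}:
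$$\delta\geq e\Big(1-\frac{(e-1)^2}{2e^2}\Big)-\frac{e(e-1)}{2e^2}-1=\frac{e-1}2\geq\frac12.$$

Now let $d\geq3$, and put $b=(3/d)^d$. The number $d!\,b$ equals $6$ for $d=3$, and it increases with $d$ because $(1+1/d)^d<3$. Hence $1/d!\leq b/6$, and it suffices to prove that $\delta\geq b/3$.

If $e=2$, take $u=3/d$ and $s=2$. Then $v(u,2)=b-v(u,1)$, so
$$\delta\geq b-4v(u,1)\geq b-\frac4{d!}\geq\frac b3.$$

If $e\geq3$, put $\rho=(e-2)^{-3/d}\leq1$, and take $u=(2+\rho)/d$ and $s=du/2=1+\rho/2$. Then $u\leq1$ and $v(u,s)=u^d/2$. The arithmetic-geometric mean inequality gives $2+\rho\geq3\rho^{1/3}$, so $u^d\geq b/(e-2)$. Furthermore,
$$v(u,s-1)\leq\frac{\rho^d}{2^d\,d!}\leq\frac{b}{48(e-2)^3}.$$
Since $e(e-1)\leq6(e-2)^2$, we conclude from \eqref{master} that
\[
\delta\geq\frac{e-2}{2}\,u^d-e(e-1)\,v(u,s-1)\geq\frac b2-\frac b8>\frac b3.\qedhere
\]
\end{proof}

\begin{remark}
The choice $u=1/d$, $s=1$ in \eqref{master} gives $e_{HK}(R)\geq1+(e-1)/d^d$ with no computation. The case distinction above is needed only to reach $1+1/d!$. Theorem \ref{main} also shows that the hypothesis $e_{HK}(R)<1+1/d!$ of Blickle and Enescu already forces an unmixed ring to be regular.
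\end{remark}

\begin{remark}
For $d=2$ and $d=3$, Theorem \ref{main} gives the known sharp bounds $3/2$ and $4/3$ of Watanabe and Yoshida \cite{WY2}. For large $d$ it falls well short of their conjecture, stated in the same paper, that the nondegenerate quadric hypersurface has the least Hilbert-Kunz multiplicity. That conjecture predicts a gap of order $(2/\pi)^d$.
\end{remark}

\begin{thebibliography}{CDHZ}

\bibitem[AE1]{AE1} I. M. Aberbach and F. Enescu, \emph{Lower bounds for Hilbert-Kunz multiplicities in local rings of fixed dimension}, Michigan Math. J. \textbf{57} (2008), 1--16.

\bibitem[AE2]{AE2} I. M. Aberbach and F. Enescu, \emph{New estimates of Hilbert-Kunz multiplicities for local rings of fixed dimension}, Nagoya Math. J. \textbf{212} (2013), 59--85.

\bibitem[BE]{BE} M. Blickle and F. Enescu, \emph{On rings with small Hilbert-Kunz multiplicity}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2505--2509.

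\bibitem[CDHZ]{CDHZ} O. Celikbas, H. Dao, C. Huneke and Y. Zhang, \emph{Bounds on the Hilbert-Kunz multiplicity}, Nagoya Math. J. \textbf{205} (2012), 149--165.

\bibitem[CA]{CA} N. O. Cox-Steib and I. M. Aberbach, \emph{Bounds for the Hilbert-Kunz multiplicity of singular rings}, arXiv:2402.05822.

\bibitem[GN]{GN} S. Goto and Y. Nakamura, \emph{Multiplicity and tight closures of parameters}, J. Algebra \textbf{244} (2001), 302--311.

\bibitem[H]{H} C. Huneke, \emph{Hilbert-Kunz multiplicities and the F-signature}, arXiv:1409.0467.

\bibitem[K]{K} E. Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Me]{Me} C. Meng, \emph{Hilbert-Kunz multiplicity of quadrics decreases}, arXiv:2606.04346.

\bibitem[Mo]{M} P. Monsky, \emph{The Hilbert-Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[WY1]{WY1} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert-Kunz multiplicity and an inequality between multiplicity and colength}, J. Algebra \textbf{230} (2000), 295--317.

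\bibitem[WY2]{WY2} K.-i. Watanabe and K.-i. Yoshida, \emph{Hilbert-Kunz multiplicity of three-dimensional local rings}, Nagoya Math. J. \textbf{177} (2005), 47--75.

\end{thebibliography}

\end{document}
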